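# Characteristic blow-up points of the one-dimensional semilinear wave equation are isolated: an elementary proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Merle and Zaag proved that the characteristic points of any blow-up solution of $u_{tt}-u_{xx}=|u|^{p-1}u$, $p>1$, are isolated. We give a short self-contained proof, for all $p>1$ and all data of locally finite energy. It uses d'Alembert's formula, two energy identities and a comparison argument. The main observation is that the solution tends to $+\infty$ or to $-\infty$ along every light ray that ends on the blow-up curve.

## 1. Introduction

Let $p>1$ and $f(u)=|u|^{p-1}u$. Let $u$ be a real-valued blow-up solution of

$$u_{tt}-u_{xx}=f(u),\qquad (u,u_t)|_{t=0}\in H^1_{\rm loc,u}(\mathbb R)\times L^2_{\rm loc,u}(\mathbb R).\tag{1}$$

Its maximal influence domain [1] is the union of all backward light triangles on which the solution exists. It has the form

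$$D=\{(x,t):0\le t<T(x)\},$$

where $T:\mathbb R\to(0,\infty)$ is 1-Lipschitz. The graph $\Gamma$ of $T$ is the blow-up curve. A point $x_0$ is *non-characteristic* if $D$ contains $\{t_0\le t<T(x_0)-\delta_0|x-x_0|\}$ for some $\delta_0\in(0,1)$ and $t_0<T(x_0)$. Otherwise it is *characteristic*.

**Theorem 1.** *Every $x_0\in\mathbb R$ has a punctured neighbourhood containing no characteristic point. Thus the set of characteristic points consists of isolated points and is locally finite.*

### Previous results

Caffarelli and Friedman [3, 4] excluded characteristic points under sign and smoothness assumptions on the data. The general case was treated by Merle and Zaag in four papers:

- In [7] they found the blow-up profile and proved a trapping theorem near a soliton.
- In [8] they proved a Liouville theorem, and deduced that the non-characteristic set is open and that $T$ is $C^1$ on it.
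- In [9] they showed that characteristic points exist. At such a point the solution splits into $k\ge2$ solitons of alternating signs, whose centres obey a Toda system.
- In [10] they proved Theorem 1. The proof starts from the preceding results. It then uses modulation theory to follow an unstable sum of generalized solitons at nearby points, until only one soliton is left.

Côte and Zaag [5] refined the asymptotics. The argument of [10] is the only proof of Theorem 1 that I know of, and it is the one described in the recent survey [11].

### What is new

The statement of Theorem 1 is due to Merle and Zaag. The contribution here is the proof, in Sections 2–5. It uses no result of [7]–[10], and it involves no solitons, spectral theory or modulation. It has three steps.

1. Along a light ray in $D$ that ends on $\Gamma$, the solution tends to $+\infty$ or to $-\infty$ (Section 3). This is the main new step.
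2. By d'Alembert's formula, that sign spreads to the region between the ray and $\Gamma$ (Section 4). This supplies the information outside the light cone, whose absence is a main difficulty in [10].
3. Where the solution has one sign, $\Gamma$ is spacelike (Section 5).

Section 6 is a complement and is not used for Theorem 1. It shows that the same lemmas, combined with the decomposition of [9], also give the slope estimate that is the second theorem of [10].

Several ingredients are known, and all of them are proved below. Lemma 1 is the dissipation bound of Antonini and Merle [2], written in null coordinates. Lemma 2 uses the classical sideways energy estimate. The iteration in Lemma 5 is in the style of John [6]. The principle in step 3 is [9, Theorem 4]. Our direct proof of it adapts to rough data the idea of Caffarelli and Friedman of applying a maximum principle to first derivatives.

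## 2. Null coordinates

Put
$$\gamma=\frac1{p-1},\qquad F(u)=\frac{|u|^{p+1}}{p+1},$$
and note that $p\gamma=1+\gamma$. Fix $x_0\in\mathbb R$. Unless stated otherwise, constants $C$ may depend on $p$, $u$ and $x_0$. By the scaling $u\mapsto\lambda^{2\gamma}u(\lambda x,\lambda t)$ we may assume that $T(x_0)=1$. Define coordinates $(a,b)$ by

$$x=x_0+b-a,\qquad t=1-a-b .$$

The equation becomes $u_{ab}=f(u)$. The point $(x_0,T(x_0))$ is the origin, and the initial line is $a+b=1$. Increasing $a$ or $b$ moves into the past. The set $D$ is relatively open in $\{a+b\le1\}$, and within this half-plane it is stable under increasing $a$ or $b$. It contains the triangle

$$\Delta=\{a>0,\ b>0,\ a+b\le 1\}.$$

The *left edge at $x_0$* is the light ray $\{(a,0):0<a\le1\}$.

The solution is continuous on $D$ and satisfies d'Alembert's formula

$$u(a,b)=g_1(a)+g_2(b)+\iint_{a'\ge a,\ b'\ge b,\ a'+b'\le1}f(u)\,da'\,db',\qquad g_1,g_2\in H^1_{\rm loc}(\mathbb R).\tag{2}$$

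The integral term is $C^1$. So $u$ is absolutely continuous on every segment in $D$. Also, for almost every $a$, the function $u_a(a,\cdot)$ is $C^1$ with derivative $f(u)$, and likewise for $u_b$. Together with Fubini's theorem, this justifies the integrations below.

For a coordinate rectangle in $D$ with opposite corners $(a,b)$ and $(a_1,b_1)$, formula (2) gives

$$u(a,b)=u(a,b_1)+u(a_1,b)-u(a_1,b_1)+\int_a^{a_1}\!\!\int_b^{b_1}f(u).\tag{3}$$

Maximality of $D$ enters only through the following standard fact:

$$u\text{ is unbounded on }\Delta.\tag{4}$$

Indeed, suppose that $|u|\le M$ on $\Delta$. Replace $f$ by a bounded Lipschitz function that agrees with it on $[-M-1,M+1]$. Then (2) has a global continuous solution $\tilde u$, and $\tilde u=u$ on $\Delta$ by uniqueness. By continuity, $|\tilde u|\le M+1$ on a slightly larger triangle. There $\tilde u$ solves (1), which contradicts maximality.

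## 3. The solution along a light ray

In this section we assume that **the left edge at $x_0$ lies in $D$**. Lemma 6 will show that this is always so. Define

$$h(a)=a^\gamma u(a,0),\qquad K(r)=\max\Big\{1,\ \max_{r\le a\le 1/2}|h(a)|\Big\}.$$

**Proposition A.** *As $a\to0$, either $h(a)\to+\infty$ or $h(a)\to-\infty$. Moreover, $K(a)\le C|h(a)|$ for small $a$.*

The idea is as follows. In a strip of width about $K^{1-p}$ along the edge, $u$ stays close to its value on the edge. This strip is just wide enough for a scale-invariant dissipation integral to control $h$. Finiteness of that integral then forces $h(r/2)\approx2^\gamma h(r)$.

Let
$$v=(ab)^\gamma u,\qquad A=a\partial_a,\qquad B=b\partial_b.$$

**Lemma 1 (finite dissipation).** $\displaystyle\iint_\Delta (Av+Bv)^2\,\frac{da\,db}{ab}<\infty.$

*Proof.* The equation $u_{ab}=f(u)$ reads $(A-\gamma)(B-\gamma)v=f(v)$. Multiply it by $Av+Bv$ and put $W=\frac12\gamma^2v^2-F(v)$. This gives

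$$\gamma\,(Av+Bv)^2=B\big(\tfrac12(Av)^2+W\big)+A\big(\tfrac12(Bv)^2+W\big).\tag{5}$$

For small $\tau>0$, apply (5) to the translated solution $u^\tau(a,b)=u(a+\tau,b+\tau)$, with $v^\tau=(ab)^\gamma u^\tau$. This solution is bounded on $\{a,b\ge0,\ a+b\le d\}$, where $d=1-2\tau$. Integrate over $\{a,b\ge\varepsilon,\ a+b\le d\}$ against $da\,db/(ab)$. The first term on the right of (5) contributes at most

$$\frac12\int_\varepsilon^{d-\varepsilon}\big[(Av^\tau)^2+\gamma^2(v^\tau)^2\big](a,d-a)\,\frac{da}a+\int_\varepsilon^{d-\varepsilon}F(v^\tau(a,\varepsilon))\,\frac{da}a .$$

The bracket is at most $Ca^{2\gamma}\big(a^2(u^\tau_a)^2+(u^\tau)^2\big)$, evaluated on the initial line. So the first integral is bounded in terms of the initial data, uniformly in $\varepsilon$ and $\tau$. The second integral tends to $0$ as $\varepsilon\to0$, because $F(v^\tau(a,\varepsilon))\le C_\tau(a\varepsilon)^{\gamma(p+1)}$.

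The other term in (5) is symmetric. Let $\varepsilon\to0$, and then let $\tau\to0$ using Fatou's lemma. ∎

**Lemma 2.** *$h(a)$ does not tend to $0$ as $a\to0$.*

*Proof.* Let $0<r<1$ and $0\le b\le1-r$. Integrate the identity $\partial_bF(u)=\partial_a(\frac12u_b^2)$ over $\{(a,b'):a\ge r,\ 0\le b'\le b,\ a+b'\le1\}$. The boundary term on $a=r$ has a favourable sign, and the terms on the initial line are bounded. Hence

$$\int_r^{1-b}F(u(a,b))\,da\le\int_r^1F(u(a,0))\,da+C .$$

Suppose that $h\to0$. Since $\gamma(p+1)=1+2\gamma$, the right side is $o(r^{-2\gamma})$ as $r\to0$. Hölder's inequality gives, uniformly in $b$,

$$\int_r^{\min(2r,1-b)}|u(a,b)|^{p-1}da\le r^{\frac2{p+1}}\,\big(o(r^{-2\gamma})\big)^{\frac{p-1}{p+1}}=o(1).$$

Summing over dyadic intervals, we obtain

$$I(r):=\sup_{0\le b\le1-r}\int_r^{1-b}|u(a,b)|^{p-1}da=o\big(\log(1/r)\big).$$

For fixed $r$, put $m(b)=\max_{r\le a\le1-b}|u(a,b)|$. By (2),
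$$m(b)\le C+I(r)\int_b^{1-r}m(b')\,db'.$$
Gronwall's inequality therefore gives

$$|u(r,b)|\le Ce^{I(r)}.\tag{6}$$

In particular, $|u(a,b)|^{p-1}\le Ca^{-1/2}$ on $\Delta$ and on the edge. This makes $I$ bounded. Then (6) shows that $u$ is bounded on $\Delta$, which contradicts (4). ∎

Choose $c_0\in(0,\min\{\frac12,\gamma3^{-p}\}]$ so small that $(\frac12,b)\in D$ and $|u(\frac12,b)-u(\frac12,0)|\le1$ for $|b|\le c_0$. Define the strip width

$$\ell(r)=c_0K(r)^{1-p}.$$

It is a nondecreasing function of $r$.

**Lemma 3 (the strip).** *If $0<r\le\frac12$, $|b|\le\ell(r)$ and $(r,b)\in D$, then*

$$|r^\gamma u(r,b)-h(r)|\le\Big(r^\gamma+\frac{|b|}{\ell(r)}\Big)K(r).$$

*Proof.* Write $K=K(r)$. The rectangle with opposite corners $(r,b)$ and $(\frac12,0)$ lies in $D$. Suppose that $a^\gamma|u|\le3K$ on it. Then (3) gives, at every point $(a,b')$ of the rectangle,

$$|a^\gamma u(a,b')-h(a)|\le a^\gamma+a^\gamma|b|(3K)^p\int_a^\infty s^{-1-\gamma}ds\le\Big(a^\gamma+\frac{|b|}{\ell(r)}\Big)K<2K .$$

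So in fact $a^\gamma|u|<3K$ on the rectangle. The supposition holds when $b=0$, and by continuity it persists as $|b|$ increases. ∎

**Lemma 4 (approximate homogeneity).** *As $r\to0$,*

$$\max_{1\le\lambda\le2}|\lambda^\gamma h(\lambda r)-h(r)|=o(K(r)).$$

*Proof.* Let $E(r)$ be the integral in Lemma 1 restricted to $\{a\le2r\}$. Then $E(r)\to0$ as $r\to0$. Fix $\varepsilon\in(0,1)$, let $r\le\frac14$, and put $b_*=\varepsilon\ell(r)/4$. The substitution $(\lambda,b)\mapsto(\lambda r,\lambda b)$ gives

$$\int_{b_*}^{2b_*}\!\!\int_1^2(Av+Bv)^2(\lambda r,\lambda b)\,\frac{d\lambda}\lambda\,\frac{db}b\le E(r).$$

Choose $b\in[b_*,2b_*]$ for which the inner integral is at most $E(r)/\log2$. We have $\lambda\frac d{d\lambda}v(\lambda r,\lambda b)=(Av+Bv)(\lambda r,\lambda b)$. So, by Cauchy–Schwarz,

$$|v(\lambda r,\lambda b)-v(r,b)|\le E(r)^{1/2}\qquad(1\le\lambda\le2).$$

On the other hand, $\lambda b\le\varepsilon\ell(r)\le\varepsilon\ell(\lambda r)$. Lemma 3 at the point $(\lambda r,\lambda b)$ therefore gives

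$$|b^{-\gamma}v(\lambda r,\lambda b)-\lambda^\gamma h(\lambda r)|\le C(r^\gamma+\varepsilon)K(r)\qquad(1\le\lambda\le2).$$

Finally, $b^{-\gamma}\le C\varepsilon^{-\gamma}K(r)$, because $(p-1)\gamma=1$. Combining these three bounds, we get

$$|\lambda^\gamma h(\lambda r)-h(r)|\le C\big(r^\gamma+\varepsilon+\varepsilon^{-\gamma}E(r)^{1/2}\big)K(r),$$

with $C$ independent of $r$ and $\varepsilon$. Divide by $K(r)$, let $r\to0$, and then let $\varepsilon\to0$. ∎

*Proof of Proposition A.* We have $\limsup_{r\to0}|h(r)|/K(r)>0$. If $K$ is bounded, this is Lemma 2. If $K$ is unbounded, then $|h(r)|=K(r)$ for arbitrarily small $r$.

Fix $\theta\in(0,2^{-\gamma-1}]$ smaller than this upper limit. By Lemma 4 we can choose $r_0$ with $|h(r_0)|\ge\theta K(r_0)$, and so small that

$$|h(a)-(r/a)^\gamma h(r)|\le(1-2^{-\gamma})\,\theta K(r/2)\qquad\text{for } r\le r_0,\ \ r/2\le a\le r.\tag{7}$$

Replacing $u$ by $-u$ if necessary, assume that $h(r_0)>0$.

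Suppose that $r\le r_0$ and $h(r)\ge\theta K(r)$. We claim that

$$\theta K(r/2)\le h(r).\tag{8}$$

This is clear if $K(r/2)=K(r)$. Otherwise $K(r/2)=|h(a)|$ for some $a\in[r/2,r]$. Then (7) gives $K(r/2)\le2^\gamma h(r)+\frac12K(r/2)$, and (8) follows because $\theta\le2^{-\gamma-1}$.

Inserting (8) in (7), we obtain

$$h(a)\ge2^{-\gamma}h(r)\quad\text{on }[r/2,r],\qquad h(r/2)\ge q\,h(r),\tag{9}$$

where $q=2^\gamma+2^{-\gamma}-1>1$. By (8) and (9), $h(r/2)\ge\theta K(r/2)$. So, by induction, (8) and (9) hold for every $r=2^{-j}r_0$, $j\ge0$.

For $2^{-j-1}r_0\le a\le2^{-j}r_0$ they give $h(a)\ge2^{-\gamma}q^jh(r_0)$ and $h(a)\ge2^{-\gamma}\theta K(a)$. This proves both assertions. ∎

## 4. Crossing the light ray

**Lemma 5.** *Suppose that the left edge at $x_0$ lies in $D$ and that $h(a)\to+\infty$ as $a\to0$. Then there are $\rho\in(0,\frac12]$ and $\beta>0$ with $\{\rho\}\times[-\beta,0]\subset D$ such that:*

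*(i) $u\ge1$ on $D\cap\big((0,\rho]\times[-\beta,0]\big)$.*

*(ii) If $(r,b)\in D$, $0<r\le\rho/2$ and $-\beta\le b<0$, then $|b|\le C\big(\min_{[r,2r]}h\big)^{1-p}$.*

*Proof.* Choose $\rho$ so that $u(a,0)\ge2$ on $(0,\rho]$. Then choose $\beta$ so that $(\rho,b)\in D$ and $|u(\rho,b)-u(\rho,0)|\le1$ for $-\beta\le b\le0$.

Let $(r,b)\in D$ with $0<r\le\rho$ and $-\beta\le b\le0$. The rectangle $[r,\rho]\times[b,0]$ lies in $D$. At each of its points $(a,b')$, identity (3) gives

$$u(a,b')\ge\tfrac12u(a,0)+\int_a^\rho\!\!\int_{b'}^0f(u).\tag{10}$$

So if $u\ge0$ on $[a,\rho]\times[b,0]$, then $u\ge1$ there. Decreasing $a$ continuously from $\rho$ to $r$ proves (i).

For (ii), let $m_j$ be the minimum of $u$ on

$$R_j=[r,\ r+2^{-j}r]\times[b,\ b+2^{-j}|b|],\qquad j\ge0.$$

For a point of $R_{j+1}$, the domain of integration in (10) contains a quarter of $R_j$. Hence

$$m_{j+1}\ge4^{-j-1}r|b|\,m_j^p .$$

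If $r|b|m_0^{p-1}\ge4^{1+\gamma}$, induction gives $m_j\ge4^{j\gamma}m_0\to\infty$. This is impossible, since $m_j\le u(r,b)$. Therefore $r|b|m_0^{p-1}<4^{1+\gamma}$. By (10), $m_0\ge\frac12(2r)^{-\gamma}\min_{[r,2r]}h$, and (ii) follows. ∎

**Lemma 6.** *$|T(x)-T(x')|<|x-x'|$ whenever $x\ne x'$. Consequently, every closed backward light triangle with vertex on $\Gamma$ lies in $D$, apart from its vertex.*

*Proof.* Otherwise $T$ is affine with slope $\pm1$ on some interval $[x_1,x_0]$. After a reflection in $x$, we may assume that the slope is $-1$.

The function $T(x)-x$ is then nonincreasing on $\mathbb R$ and strictly decreasing on $[x_1,x_0]$. So the left edge at every $x\in(x_1,x_0]$ lies in $D$. In the coordinates centred at $x_0$, this means that $(r,b)\in D$ for all small $r>0$ and all small $b\le0$.

By Proposition A, after replacing $u$ by $-u$ if necessary, $h\to+\infty$. Fix a small $b<0$ and let $r\to0$ in Lemma 5(ii). This gives $b=0$, a contradiction. ∎

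Thus Proposition A holds at every $x_0\in\mathbb R$.

## 5. A sign makes the blow-up curve spacelike

Let $R=[a_0,a_1]\times[b_0,b_1]$ be a rectangle, with area $|R|$ and aspect ratio $\sigma=(b_1-b_0)/(a_1-a_0)$. Its *past sides* are the sides $a=a_1$ and $b=b_1$.

**Lemma 7.** *Suppose that the past sides of $R$ lie in $D$ and that $u\ge0$ on $R\cap D$. If $(x_1,T(x_1))$ is an interior point of $R$, then $x_1$ is non-characteristic.*

*More precisely, let $M$ be an upper bound for $|R|^\gamma u$ on the past sides. There is $\Lambda=\Lambda(p,M)$ such that every difference quotient $m$ of $T$ near $x_1$ satisfies*

$$\Lambda^{-1}\sigma\le\frac{1-m}{1+m}\le\Lambda\sigma .\tag{11}$$

*Proof.* Put
$$\xi=\frac{a_1-a}{a_1-a_0},\qquad \eta=\frac{b_1-b}{b_1-b_0},\qquad U=|R|^\gamma u.$$
Then $R$ becomes the unit square, its past sides are $\xi=0$ and $\eta=0$, and $U_{\xi\eta}=U^p$ on $R\cap D$. Since $U$ need not be $C^1$, we work with

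$$z=\xi+\eta+\int_0^\xi\!\!\int_0^\eta U^p .$$

This function is $C^1$ on $R\cap D$. It satisfies $z_\xi,z_\eta\ge1$ and $\partial_\eta z_\xi=\partial_\xi z_\eta=U^p$. By (3), $|U-z|\le L:=2M+2$. Hence

$$f_-(z)\le U^p\le f_+(z),\qquad\text{where } f_\pm(s)=\max\{s\pm L,0\}^p .$$

*Step 1: $z_\xi$ and $z_\eta$ are comparable.* For $s\ge0$ define

$$N(s)=1+\int_0^s(f_++f_-),\qquad\phi_\pm(s)=\exp\int_0^s\frac{f_\pm}N .$$

Then $\phi_\pm\ge1$, $\phi_\pm'\ge0$ and $\phi_+\phi_-=N$. It follows that $\phi_\pm'\phi_\mp=f_\pm$. Since $(f_+-f_-)/N=O(s^{-2})$ as $s\to\infty$, we also have $\phi_+\le C_1\phi_-$, with $C_1=C_1(p,M)$.

On the past sides, $z\le1$ and $1\le z_\xi,z_\eta\le1+M^p$. So, for a small $\delta=\delta(p,M)>0$, the continuous functions

$$X=z_\xi-\delta\phi_-(z),\qquad Y=\phi_+(z)-\delta z_\eta$$

are positive on the past sides. On $R\cap D$ they satisfy

$$X_\eta=U^p-\delta\phi_-'(z)z_\eta\ge\phi_-'(z)\,Y,\qquad Y_\xi=\phi_+'(z)z_\xi-\delta U^p\ge\phi_+'(z)\,X .$$

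Suppose that $\min\{X,Y\}\le0$ somewhere in a rectangle $[0,\xi_*]\times[0,\eta_*]\subset R\cap D$. Take such a point with $\xi+\eta$ least. Integrating the two inequalities from the past sides to that point gives $X,Y>0$ there, a contradiction.

Thus $X,Y>0$ on $R\cap D$, and so $z_\eta\le C_1\delta^{-2}z_\xi$. Exchanging $\xi$ and $\eta$, we obtain

$$\Lambda^{-1}\le z_\xi/z_\eta\le\Lambda,\qquad\Lambda=C_1\delta^{-2}.\tag{12}$$

*Step 2: $\Gamma$ is a limit of level curves of $z$.* Return to the variables $(x,t)$, and note that $z_t>0$. Choose a compact interval $J$ centred at $x_1$, and $t_1<\min_JT$, such that $\{x\in J,\ t_1\le t\le T(x)\}$ lies in the interior of $R$.

Let $x\in J$. By (4) and Lemma 6, $u$ is unbounded along a sequence that tends to $(x,T(x))$ from the interior of its backward triangle. The same is then true of $z$. Each point of this sequence is in the past of $(x,t)$ when $t$ is close enough to $T(x)$. Since $z$ increases in $\xi$ and $\eta$, it follows that $z(x,t)\to\infty$ as $t\uparrow T(x)$.

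For large $n$, the equation $z(x,T_n(x))=n$ therefore has a unique solution $T_n(x)\in(t_1,T(x))$. The function $T_n$ is $C^1$ by the implicit function theorem, and $T_n\to T$ pointwise on $J$. Along the graph of $T_n$,

$$\frac{1-T_n'}{1+T_n'}=-\frac{db}{da}=\sigma\,\frac{z_\xi}{z_\eta}.$$

By (12), $T_n'$ takes its values in the compact subinterval of $(-1,1)$ defined by (11). So do the difference quotients of $T_n$, and hence those of $T$. In particular, $T$ has Lipschitz constant less than $1$ on $J$, so $x_1$ is non-characteristic. ∎

### Proof of Theorem 1

Fix $x_0\in\mathbb R$. By Lemma 6, the left edge at $x_0$ lies in $D$. By Proposition A, after replacing $u$ by $-u$ if necessary, $h\to+\infty$. Take $\rho$ and $\beta$ from Lemma 5.

Let $x<x_0$ be close to $x_0$, and let $(a,b)$ be the coordinates of $(x,T(x))$. By Lemma 6 and the continuity of $T$, we have $0<a<\rho$ and $-\beta<b<0$. So this point is interior to

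$$R=[a/2,\rho]\times[-\beta,0].$$

The past sides of $R$ lie in $D$, and $u\ge1$ on $R\cap D$ by Lemma 5(i). By Lemma 7, $x$ is non-characteristic.

Reflection in $x$ gives the same conclusion for $x>x_0$ close to $x_0$. ∎

## 6. Complement: the slope near a characteristic point

We now recover [10, Theorem 2]. Its statement involves the number $k$ of solitons defined in [9]. So in this section, and only here, we use two earlier results, both of which are also used in [10]. We write $\asymp$ for equality up to positive constant factors.

The first result is that $T$ is $C^1$ on the non-characteristic set [8, Theorem 1].

The second is the decomposition [9, Theorem 6]. We state it in uniform norm, using the weighted Sobolev embedding of [7]. Let $x_0$ be characteristic. Then there are an integer $k\ge2$, a constant $\kappa\ne0$, and functions
$$\zeta_i(s)=\Big(i-\frac{k+1}2\Big)\frac{p-1}2\log s+O(1),\qquad 1\le i\le k,$$
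such that, uniformly in $\Delta$ as $s=-\log(a+b)\to\infty$,

$$v(a,b)=\kappa\sum_{i=1}^k(-1)^i\cosh^{-2\gamma}\Big(\frac12\log\frac ba-\zeta_i(s)\Big)+o(1).\tag{13}$$

(In the notation of [9], $y=\frac{b-a}{a+b}$ and $(1-y^2)^\gamma w_{x_0}=4^\gamma v$.)

**Theorem 2.** *Let $x_0$ be characteristic and put $\nu=(k-1)(p-1)/2$. For $x\ne x_0$ close to $x_0$,*

$$1+\operatorname{sgn}(x-x_0)\,T'(x)\asymp\big|\log|x-x_0|\big|^{-\nu}.$$

*Proof.* By symmetry we may take $x<x_0$ and assume that $h\to+\infty$. Put $\omega(a)=a|\log a|^{-\nu}$.

*The width of the strip.* By Proposition A, $h\asymp K\asymp\ell^{-\gamma}$ near $0$. So Lemma 3 gives a fixed $\varepsilon>0$ such that, for small $a$,

$$v(a,b)\asymp\big(b/\ell(a)\big)^\gamma\qquad\text{for }0<b\le\varepsilon\ell(a).$$

For $0<b\le\omega(a)$, the term $i=1$ in (13) has modulus $\asymp(b/\omega(a))^\gamma$, and the other terms are $o(1)$ as $a\to0$.

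Both descriptions apply at $b=\min\{\varepsilon\ell(a),\omega(a)\}$. One of them gives $|v(a,b)|\asymp1$, and the other then gives

$$\ell(a)\asymp\omega(a).\tag{14}$$

*The position of $\Gamma$.* No point $(a,b)$ with $0<a<\frac12$ and $|b|\le\ell(a)$ lies on $\Gamma$. Indeed, Lemma 3 would bound $u$ along the left edge ending at that point, contrary to Proposition A.

Now let $(a,b)$ be the coordinates of $(x,T(x))$. We have just seen that $|b|>\ell(a)$. Lemma 5(ii), applied at $(2a,b)\in D$, together with (14), gives $|b|\le C\omega(a)$. Hence $|b|\asymp\omega(a)$ and $x_0-x=a-b\asymp a$.

*The slope.* For $\mu\ge1$ and $\mu a<1$ we have $\omega(\mu a)\ge\mu\,\omega(a)$. So we can fix $\mu\ge2$ such that $2|b|\le\ell(\mu a)$ for all $x$ close to $x_0$. Let

$$R=[a/2,\mu a]\times[2b,0].$$

The side $\{\mu a\}\times[2b,0]$ meets $D$ and, by the previous step, does not meet $\Gamma$. So both past sides of $R$ lie in $D$. On them, Lemma 3 and (14) give

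$$u\le C\big(a\,\omega(a)\big)^{-\gamma}\le C|R|^{-\gamma}.$$

Also $u\ge1$ on $R\cap D$, by Lemma 5(i). Thus Lemma 7 applies with $M$ independent of $x$ and with $\sigma\asymp|\log a|^{-\nu}$. It gives

$$\frac{1-T'(x)}{1+T'(x)}\asymp|\log(x_0-x)|^{-\nu}.$$

The right side tends to $0$, so $T'(x)\to1$, and the theorem follows. ∎

## References

1. S. Alinhac, *Blowup for Nonlinear Hyperbolic Equations*, Birkhäuser, 1995.
2. C. Antonini and F. Merle, Optimal bounds on positive blow-up solutions for a semilinear wave equation, *Int. Math. Res. Not.* (2001), 1141–1167.
3. L. A. Caffarelli and A. Friedman, Differentiability of the blow-up curve for one dimensional nonlinear wave equations, *Arch. Rational Mech. Anal.* 91 (1985), 83–98.
4. L. A. Caffarelli and A. Friedman, The blow-up boundary for nonlinear wave equations, *Trans. Amer. Math. Soc.* 297 (1986), 223–241.
5. R. Côte and H. Zaag, Construction of a multisoliton blowup solution to the semilinear wave equation in one space dimension, *Comm. Pure Appl. Math.* 66 (2013), 1541–1581.
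6. F. John, Blow-up of solutions of nonlinear wave equations in three space dimensions, *Manuscripta Math.* 28 (1979), 235–268.
7. F. Merle and H. Zaag, Existence and universality of the blow-up profile for the semilinear wave equation in one space dimension, *J. Funct. Anal.* 253 (2007), 43–121.
8. F. Merle and H. Zaag, Openness of the set of non-characteristic points and regularity of the blow-up curve for the 1D semilinear wave equation, *Comm. Math. Phys.* 282 (2008), 55–86.
9. F. Merle and H. Zaag, Existence and classification of characteristic points at blow-up for a semilinear wave equation in one space dimension, *Amer. J. Math.* 134 (2012), 581–648. Theorem numbers refer to arXiv:0811.4068.
10. F. Merle and H. Zaag, Isolatedness of characteristic points at blowup for a 1-dimensional semilinear wave equation, *Duke Math. J.* 161 (2012), 2837–2908. Theorem numbers refer to arXiv:1010.0618.
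11. H. Zaag, Soliton resolution at blow-up for the subconformal nonlinear wave equation, arXiv:2609.17245 (2026).
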